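\documentclass[10pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{a4wide,amsmath,amsthm,amssymb,hyperref}

\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\V{\mathbb{V}}
\def\E{\mathbb{E}}
\def\cP{\mathcal{P}}
\def\cL{\mathcal{L}}
\def\cQ{\mathcal{Q}}
\def\cH{\mathcal{H}}
\def\cW{\mathcal{W}}
\def\cG{\mathcal{G}}
\def\cF{\mathcal{F}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Cameron-Liebler sets of generators in polar spaces:\\ small parameter and large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Degree one Cameron-Liebler sets of generators in a finite classical polar space of rank $d$ with parameter $e$ over $\F_q$ are known to be disjoint unions of point-pencils and embedded polar spaces if their parameter $x$ is at most $q^{e-1}+1$. In this article we prove this for $x<q^{d+e-5/2}+1$, with a slightly smaller bound for the symplectic spaces of odd characteristic. The bound is sharp for five families of polar spaces of rank 2 and 3. We also show that no condition on $x$ is needed if $d$ is large in terms of $q$: the set or its complement is then such a union. For rank at least 5 we obtain analogous results for the Cameron-Liebler sets that are not of degree one. This classifies all Cameron-Liebler sets of generators in polar spaces of large rank.
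\end{abstract}

\section{Introduction}\label{sec:intro}

Cameron-Liebler line classes go back to~\cite{cl}, where they arose as line orbits of collineation groups of projective spaces with equally many orbits on points and on lines. Non-trivial examples exist in $\PG(3,q)$~\cite{bd}, but they cannot be small~\cite{met}. For fixed $q$ there are no non-trivial Cameron-Liebler classes in projective spaces of large dimension~\cite{ihr,fi2}.

De Boeck, Rodgers, Storme and \v{S}vob~\cite{drss} carried the notion over to polar spaces.

\begin{definition}
Let $\cP$ be a finite classical polar space of rank $d$ with parameter $e$ over $\F_q$. A set $\cL$ of generators, with characteristic vector $\chi$, is a \emph{Cameron-Liebler set with parameter $x$} if every generator $\pi$ is disjoint from exactly $(x-\chi(\pi))q^{\binom{d-1}{2}+e(d-1)}$ elements of $\cL$. It has \emph{degree one} if $\chi$ is a linear combination of characteristic vectors of point-pencils.
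\end{definition}

The parameter lies between $0$ and $q^{d+e-1}+1$. In most polar spaces, those of type I, every Cameron-Liebler set has degree one. For these spaces and $e\geq1$, the main theorem of~\cite{drss} states that a Cameron-Liebler set with $x\leq q^{e-1}+1$ is a union of point-pencils or an embedded polar space. De Boeck and D'haeseleer~\cite{dd} extended this to the degree one sets of all polar spaces, and for $\cW(5,q)$ and $\cQ(6,q)$ they reached a bound of about $(2q^2)^{1/3}$. Degree one sets also appear in~\cite{fi1} as Boolean degree one functions, and non-trivial examples were constructed in~\cite{ddr}. To our knowledge, $q^{e-1}+1$ has remained the best bound for general rank.

In this article we replace this bound by $x<\beta(\cP)+1$, where
\begin{equation}\label{eq:beta}
 \beta(\cP)=\begin{cases}
  \dfrac{q^{d-1}+\sqrt q}{\sqrt q+1} & \text{if }\cP=\cW(2d-1,q),\ q\text{ odd},\\[2mm]
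  q^{d+e-5/2} & \text{otherwise}
 \end{cases}
\end{equation}
(Theorem~\ref{th:small}). This covers a proportion of about $q^{-3/2}$ of all parameters, whatever the rank. Our main result is Theorem~\ref{th:large}: if $d\geq d_0(q)$, then every Cameron-Liebler set or its complement falls in this range, and the classification is complete. This theorem applies to all types of polar spaces and does not assume degree one.

For the first result we attach to an element $\pi$ of $\cL$ a weighted blocking set in the quotient of the ambient space by $\pi$. Blocking sets were used before for line classes in~\cite{dru} and for tight sets in~\cite{bklp}. For the second result we combine Fourier analysis on a space of forms with the density Hales-Jewett theorem. Filmus and Ihringer~\cite{fi2} introduced this combination to prove that Boolean functions of low degree on Grassmann graphs are nearly constant, and Section~\ref{sec:bounded} is a counterpart of that step for polar spaces.

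Section~\ref{sec:prelim} collects the background. In Section~\ref{sec:examples} we give basic properties and the examples that show sharpness, and we relate general Cameron-Liebler sets to those of degree one. Section~\ref{sec:gq} deals with the quadrangle $\cW(3,q)$, and Section~\ref{sec:bounded} with bounded eigenvectors in large rank. The classification results are proved in Section~\ref{sec:class}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Polar spaces}

Throughout, $\cP$ is a finite classical polar space of rank $d\geq2$ on $\V=\F_q^n$, and $\Omega$ is its set of generators. We write $B$ for the associated sesquilinear form, linear in the first argument. A $k$-space has \emph{vector} dimension $k$, so generators are $d$-spaces. We put $[k]=(q^k-1)/(q-1)$.

For $q$ even we always replace $\cW(2d-1,q)$ by the isomorphic $\cQ(2d,q)$, so \emph{symplectic} will imply that $q$ is odd. Each totally isotropic $(d-1)$-space lies in $q^e+1$ generators, where $e=0,\frac12,1,1,\frac32,2$ for $\cQ^+(2d-1,q)$, $\cH(2d-1,q)$, $\cW(2d-1,q)$, $\cQ(2d,q)$, $\cH(2d,q)$, $\cQ^-(2d+1,q)$, respectively. A hyperbolic line contains $r+1$ points of $\cP$, where $r=1$ for quadrics, $r=\sqrt q$ for Hermitian spaces and $r=q$ for symplectic spaces. In all cases
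\begin{equation}\label{eq:r}
 q^e=rq^{n-2d}.
\end{equation}

\subsection*{The association scheme on the generators}

We refer to~\cite[Sections 2.2 and 9.4]{bcn} and~\cite[Section 2]{drss} for the following facts. Two generators are at distance $j$ if they meet in a $(d-j)$-space. They are \emph{neighbours}, written $\pi\sim\pi'$, if $j=1$. The isometry group is transitive on the pairs at each distance. There is an orthogonal decomposition $\R^\Omega=V_0\perp\dots\perp V_d$, where the neighbour relation has eigenvalue $q^e[d-i]-[i]$ on $V_i$. We treat vectors as functions, multiply them pointwise, and write $\E$ for the mean.

The space $U_k=V_0\perp\dots\perp V_k$ is spanned by the characteristic vectors of the sets of generators through a totally isotropic $k$-space. For $k=1$ these sets are the \emph{point-pencils}. It follows that $U_iU_j\subseteq U_{i+j}$ for $i+j\leq d$. It also follows that $V_d$ consists of the vectors that sum to zero over the generators through each $(d-1)$-space.

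Let $\omega_{i,j}$ be the eigenvalue on $V_i$ of the distance $j$ relation, divided by its valency. For $f\in V_i$, the mean of $f(\pi)f(\pi')$ over the pairs at distance $j$ is $\omega_{i,j}\E f^2$. The entry of the orthogonal projection $E_i$ onto $V_i$ at such a pair is $\omega_{i,j}$ times the diagonal entry. We need
\begin{equation}\label{eq:omega}
 \omega_{1,j}=\frac{[d-j]-q^{1-j-e}[j]}{[d]},\qquad \omega_{d,j}=(-q^e)^{-j}.
\end{equation}

\subsection*{Cameron-Liebler sets}

We define the \emph{parameter} of any $f\in\R^\Omega$ as the sum of its entries divided by the size of a point-pencil:
\[
 x(f)=\frac{\sum_{\pi}f(\pi)}{\prod_{i=0}^{d-2}(q^{e+i}+1)}=(q^{d+e-1}+1)\,\E f.
\]
As in~\cite{drss}, the hyperbolic quadrics of even rank have \emph{type II}, the parabolic quadrics of odd rank have \emph{type III}, the symplectic spaces of odd rank have \emph{type IV}, and all others have \emph{type I}.

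If $\cG$ is one of the two classes of generators in a space of type II, a subset $\cL\subseteq\cG$ is a \emph{Cameron-Liebler set of $\cG$} if its characteristic vector is the restriction to $\cG$ of a vector in $U_1$. Its parameter is $|\cL|/\prod_{i=1}^{d-2}(q^i+1)$. A \emph{hyperbolic class} of $\cQ(2d,q)$ is one class of generators of a hyperplane section $\cQ^+(2d-1,q)$.

\begin{theorem}[{\cite[Section 3]{drss}}]\label{th:char}
Let $\cL\subseteq\Omega$ have characteristic vector $\chi$, and put $x=x(\chi)$. Then $\cL$ is a Cameron-Liebler set, necessarily with parameter $x$, if and only if
\begin{itemize}
 \item for type I: $\chi\in U_1$;
 \item for type II: $\cL$ meets both classes in a Cameron-Liebler set with parameter $x$;
 \item for type III: $\chi$ is a linear combination of characteristic vectors of hyperbolic classes;
 \item for type IV: $\chi\in U_1\perp V_d$.
\end{itemize}
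For every type, a set with $\chi\in U_1$ is a Cameron-Liebler set.
\end{theorem}

\subsection*{Blocking sets and dense sets}

We use two further results.

\begin{theorem}[Beutelspacher~\cite{beu}]\label{th:beu}
A set of points of $\PG(D-1,q)$, $D\geq3$, that meets every line and contains no hyperplane has at least $[D-1]+q^{D-3}\sqrt q$ points.
\end{theorem}

\begin{theorem}[Furstenberg and Katznelson~\cite{fk}, see also~\cite{poly}]\label{th:dhj}
Fix $q$, $k$ and $\alpha>0$. If $d$ is large enough, every subset of $\Hom(\F_q^2,\F_q^d)$ of size at least $\alpha q^{2d}$ contains a coset $s_0+\Hom(\F_q^2,K)$, with $K$ a $k$-space of $\F_q^d$.
\end{theorem}

This is the multidimensional density Hales-Jewett theorem, applied to $d\times2$ matrices read as words of length $d$ over the alphabet $\F_q^2$. The space $K$ is spanned by the characteristic vectors of the $k$ disjoint sets of variable positions.

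\section{Properties and examples}\label{sec:examples}

The first two lemmata are essentially known, see~\cite{drss,dd,fi1}. The first one also holds in rank 1.

\begin{lemma}\label{lem:nb}
For $f\in U_1$ and $\pi\in\Omega$ we have $\sum_{\pi'\sim\pi}f(\pi')=x(f)+(q^e[d-1]-1)f(\pi)$.
\end{lemma}
\begin{proof}
By linearity it suffices to consider the point-pencil with vertex $P$. There is one neighbour of $\pi$ through $P$ if $P\notin\pi$, and there are $q^e[d-1]$ if $P\in\pi$.
\end{proof}

Let $Y$ be a subspace of $\V$ that contains a generator, and let $\Omega_Y$ be the set of generators in $Y$. Let $Z$ be the subspace of isotropic (for quadrics: singular) vectors in $Y\cap Y^\perp$. Every element of $\Omega_Y$ contains $Z$, and $\Omega_Y$ can be identified with the generator set of the polar space $\cP_Y$ induced on $Y/Z$.

\begin{lemma}\label{lem:res}
If $\cP_Y$ has positive rank, the restriction to $\Omega_Y$ of a vector in $U_1$ lies in the space $U_1$ of $\cP_Y$.
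\end{lemma}
\begin{proof}
A point-pencil meets $\Omega_Y$ in the empty set, in all of $\Omega_Y$, or in a point-pencil of $\cP_Y$.
\end{proof}

\begin{example}[{\cite[Examples 4.2 and 4.4]{drss}}]
Let $H$ be a hyperplane of $\V$ that contains a generator. We call $\Omega_H$ a \emph{hyperplane set}. If $H=P^\perp$ for a point $P$ of $\cP$, it is a point-pencil and has parameter $1$. Otherwise it is the generator set of an \emph{embedded polar space} of rank $d$ with parameter $e-1$, and $x=q^{e-1}+1$. The latter occurs only in $\cQ(2d,q)$, $\cH(2d,q)$ and $\cQ^-(2d+1,q)$. Hyperplane sets have degree one, since a generator $\pi$ has exactly $q^{d-1}(1-\chi(\pi))$ points outside $H$.
\end{example}

A hyperplane set can be recognised from the neighbours of one generator.

\begin{lemma}\label{lem:local}
Let $\cL$ be a degree one Cameron-Liebler set, let $\pi\in\cL$ and let $H\supseteq\pi$ be a hyperplane. If all neighbours of $\pi$ in $H$ belong to $\cL$, then $\Omega_H\subseteq\cL$.
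\end{lemma}
\begin{proof}
The space $\cP_H$ has rank at least $d-1$. By Lemma~\ref{lem:res} we can apply Lemma~\ref{lem:nb} in $\cP_H$ to the characteristic vector of $\Omega_H\setminus\cL$. This vector vanishes on $\pi$ and its neighbours, so its parameter is $0$.
\end{proof}

The next examples will show that our bound can be attained. They are the familiar Baer subgeometries.

\begin{example}\label{ex:baer}
Let $q=s^2$, and let $\cL$ consist of the generators of $\cP$ spanned by the generators of a polar space $\cP_0$ over $\F_s$, as follows.
\[
\begin{array}{|c|c|c|c|}\hline
 \cP & \cP_0 & x & \text{valency of }\cP_0\\ \hline\hline
 \cH(3,q) & \cQ^+(3,s) & 2 & s+1\\ \hline
 \cQ(4,q) & \cQ(4,s) & s+1 & s^2+s\\ \hline
 \cW(3,q) & \cW(3,s) & s+1 & s^2+s\\ \hline
 \cQ^+(5,q) & \cQ^+(5,s) & s+1 & s^2+s+1\\ \hline
 \cH(5,q) & \cW(5,s) & s^2+1 & s^3+s^2+s\\ \hline
\end{array}
\]
For the Hermitian cases, note that a symmetric Gram matrix over $\F_s$ is Hermitian, and so is an alternating one multiplied by an element $t\neq0$ with $t^s=-t$.

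Put $\theta=q^e[d-1]-1$. In each row $x=x(\chi)=\beta(\cP)+1$, and every element of $\cL$ has $x+\theta$ neighbours in $\cL$. Write $\chi=\mu+v$ with $\mu=\E\chi$. As $\theta$ is the second largest eigenvalue, the number of ordered pairs of neighbours in $\cL$ is at most
\[
 q^e[d]\mu|\cL|+\theta(1-\mu)|\cL|=(x+\theta)|\cL|,
\]
with equality only if $v\in V_1$. So $\cL$ is a degree one Cameron-Liebler set.

The elements of $\cL$ through any point share a point of $\cP_0$, and the point-pencils of $\cP_0$ are smaller than those of $\cP$. So $\cL$ contains no point-pencil. In the second row it contains no $\cQ^+(3,q)$ either, as two of its lines can only meet in a point of $\cP_0$. Hence $\cL$ contains no hyperplane set.
\end{example}

We now turn to the types II, III and IV.

\begin{lemma}\label{lem:II}
Let $\cG$ be a class of generators of $\cQ^+(2d-1,q)$, with $d\geq6$ even. Every Cameron-Liebler set of $\cG$ is the intersection of $\cG$ with a degree one Cameron-Liebler set having the same parameter.
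\end{lemma}
\begin{proof}
Let $f\in U_1$ restrict to the characteristic vector of the set. A totally singular $(d-1)$-space lies in one generator of each class, so every vector in $U_{d-1}$ has the same sum over both classes. The vector $f^2(1-f)^2\in U_4\subseteq U_{d-1}$ is non-negative and vanishes on $\cG$, hence everywhere. So $f$ is a characteristic vector. The parameters agree because $f$ too has the same sum over both classes.
\end{proof}

\begin{lemma}\label{lem:III}
Let $d$ be odd, let $\cQ(2d,q)$ be the section of $\cQ^+(2d+1,q)$ by a hyperplane $H$, and let $\cG$ be a class of generators of $\cQ^+(2d+1,q)$. Under the bijection $\tau\mapsto\tau\cap H$ from $\cG$ to the generators of $\cQ(2d,q)$, the elements of $\cG$ through a point correspond to a point-pencil or a hyperbolic class. Every Cameron-Liebler set of $\cQ(2d,q)$ corresponds to a Cameron-Liebler set of $\cG$ with the same parameter.
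\end{lemma}
\begin{proof}
A singular point in $H$ gives a point-pencil. A singular point $P\notin H$ gives one class of the hyperbolic quadric in $P^\perp\cap H$. Conversely, let $H'$ be a hyperplane of $H$ with a hyperbolic section. Then $H'^\perp$ is a hyperbolic line, its two singular points lie outside $H$, and they give the two classes in $H'$. So all hyperbolic classes arise, and Theorem~\ref{th:char} applies. On both sides the parameter is the size divided by $\prod_{i=1}^{d-1}(q^i+1)$.
\end{proof}

The next lemma is an argument with vanishing Krein parameters; compare~\cite{bl}.

\begin{lemma}\label{lem:IV}
Let $\cP$ be symplectic of rank $d\geq4$, and let $\chi=a+b$ be a characteristic vector, with $a\in U_1$ and $b\in V_d$. If $b(\pi)\neq0$, then $a(\pi)=\frac12$ and $b(\pi)=\pm\frac12$.
\end{lemma}
\begin{proof}
By~\eqref{eq:omega}, the column $\tau$ of the entrywise square of $E_d$ is proportional to $\pi\mapsto|\pi\cap\tau|^2$, where we count vectors. It lies in $U_2$, because $\pi\mapsto|\pi\cap\tau|$ lies in $U_1$. For any orthonormal basis $(b_i)$ of $V_d$, this entrywise square equals $\sum_{i,j}(b_ib_j)(b_ib_j)^t$, so its column space contains all products $b_ib_j$. Hence $b^2\in U_2$.

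Now $\chi^2=\chi$ gives $(2a-1)b=a-a^2-b^2\in U_2$. But $(2a-1)b$ is orthogonal to $U_2$, since $(2a-1)U_2\subseteq U_3$ and $d\geq4$. So $(2a-1)b=0$.
\end{proof}

\section{Generalised quadrangles}\label{sec:gq}

In this section $q$ is odd and all lines are lines of $\cW(3,q)$. Three pairwise disjoint lines have at most two transversals~\cite{pt}. Indeed, in the dual quadrangle $\cQ(4,q)$ three pairwise non-collinear points span a conic plane, whose polar line has at most two singular points.

\begin{lemma}\label{lem:triples}
Let $\pi$ be a line with points $P_0,\dots,P_q$, and let $N$ be a set of neighbours of $\pi$, of which $w_i$ pass through $P_i$. Let $M$ be a non-empty set of lines disjoint from $\pi$, which on average meet at least $c\geq2$ lines of $N$. Then
\[
 |M|\,c(c-1)(c-2)\leq\sum_{i,j,k\text{ distinct}}w_iw_jw_k.
\]
\end{lemma}
\begin{proof}
As there are no triangles, the lines of $N$ that meet a given line of $M$ pass through distinct points of $\pi$ and are pairwise disjoint. Three such lines have at most one transversal besides $\pi$. Count ordered triples, and apply Jensen's inequality to the non-decreasing convex function that equals $0$ on $[0,2]$ and $y(y-1)(y-2)$ for $y\geq2$.
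\end{proof}

\begin{lemma}\label{lem:w3}
Let $\cL$ be a Cameron-Liebler set of $\cW(3,q)$ with parameter $x$. If some $\pi\in\cL$ lies in no point-pencil contained in $\cL$, then $x\geq\sqrt q+1$.
\end{lemma}
\begin{proof}
Put $\epsilon=x-1$ and $m=q+\epsilon$. By Lemma~\ref{lem:nb}, a line has $m$ neighbours in $\cL$ if it belongs to $\cL$, and $x$ otherwise. Let $N$ be the set of neighbours of $\pi$ in $\cL$, and let $M$ be the set of the $x(q+1)-1-m=\epsilon q$ lines of $\cL$ disjoint from $\pi$. Through $P_i$ there is a line outside $\cL$, so $w_i+1\leq x$, that is, $w_i\leq\epsilon$. In particular $\epsilon$ is a positive integer. Suppose that $\epsilon^2\leq q-1$.

A line of $N$ through $P_i$ meets $m-w_i\geq q$ lines of $M$. So the number of meeting pairs in $N\times M$ is
\[
 S=m^2-\sum_iw_i^2=q(m+y)\qquad\text{for some real }y\geq0.
\]
Using $\sum w_i^3\leq\epsilon\sum w_i^2$ we find
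\[
 \sum_{i,j,k\text{ distinct}}w_iw_jw_k=m^3-3m\sum_iw_i^2+2\sum_iw_i^3\leq(3q+\epsilon)S-2qm^2.
\]
We apply Lemma~\ref{lem:triples} with $c=S/|M|=(m+y)/\epsilon\geq2$ and divide by $S$:
\[
 \frac{(q+y)(q-\epsilon+y)}{\epsilon^2}\leq3q+\epsilon-\frac{2m^2}{m+y}\leq 3q+\epsilon-2(m-y)=q-\epsilon+2y.
\]
Since $\epsilon^2\leq q-1$, this gives
\[
 0\geq(q+y)(q-\epsilon+y)-(q-1)(q-\epsilon+2y)=y^2-(\epsilon-2)y+q-\epsilon\geq q-1-\frac{\epsilon^2}{4}>0,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:signed}
Let $b$ be a non-zero function from the lines of $\cW(3,q)$ to $\{0,\pm\frac12\}$ that sums to zero on every point-pencil. Then $b$ is positive on at least $(q+1)(1+\sqrt q/7)$ lines.
\end{lemma}
\begin{proof}
Take a positive line $\pi$, and let $N$ consist of one negative line through each point of $\pi$. Let $M$ be the set of positive lines disjoint from $\pi$. The lines of $N$ cover $q(q+1)$ points outside $\pi$, and each of these lies on a line of $M$. Put $c=q(q+1)/|M|$. By Lemma~\ref{lem:triples}, $c<2$ or $(c-1)(c-2)\leq q-1$, so $c\leq\frac32+\sqrt{q-3/4}$. For $q=3$ we get $|M|+1\geq5>4(1+\sqrt3/7)$. For $q\geq5$ we get $|M|/(q+1)\geq q/(\sqrt q+\frac32)\geq1+\sqrt q/7$.
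\end{proof}

\section{Bounded eigenvectors in large rank}\label{sec:bounded}

In this section we show that a bounded vector in $V_1$ has small mean square when the rank is large. We first introduce coordinates.

Fix disjoint generators $X$ and $X'$, so that $B$ pairs them non-degenerately. For a vector space $W$ over $\F_q$, let $\cF(W)$ be the additive group of alternating, skew-Hermitian or symmetric forms on $W$, according as $\cP$ is a quadric, Hermitian or symplectic. For a linear map $s$ we write $s^*A$ for the form $A(s\,\cdot,s\,\cdot)$. For a subspace $W\subseteq X$ and $A\in\cF(W)$, the subspace
\[
 \pi(W,A)=\{u+v\mid u\in W,\ v\in X',\ B(z,v)=A(z,u)\text{ for all }z\in W\}
\]
is totally isotropic of dimension $d$, hence a generator. For $f\in\R^\Omega$ and a character $\xi$ of $\cF(W)$ we put
\[
 F_W(A)=f(\pi(W,A)),\qquad \widehat F_W(\xi)=\E_{A\in\cF(W)}F_W(A)\overline{\xi(A)}.
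\]
We say that $\xi$ \emph{lives on} a subspace $T\subseteq W$ if $\xi(A)$ depends only on $A|_T$. We then also regard $\xi$ as a character of $\cF(T)$.

\begin{lemma}\label{lem:fourier}
Let $f\in U_1$ and $\lambda=q$, or let $\cP$ be symplectic, $f\in V_d$ and $\lambda=-q$. Let $\xi$ be a non-trivial character of $\cF(W)$.
\begin{itemize}
 \item[(i)] If $\widehat F_W(\xi)\neq0$, then $\xi$ lives on a subspace of $W$ of dimension at most $2$.
 \item[(ii)] If $\xi$ lives on $T\subseteq W$, then $\widehat F_W(\xi)=\lambda^{\dim T-\dim W}\widehat F_T(\xi)$.
\end{itemize}
\end{lemma}
\begin{proof}
In the first case we may assume by linearity that $f$ is the characteristic vector of a point-pencil. Both $F_W$ and $F_T$ are constant, and there is nothing to prove, unless the vertex is $\langle u+v\rangle$ with $0\neq u\in W$ and $v\in X'$. Then $F_W$ is the characteristic function of
\[
 C_W=\{A\in\cF(W)\mid A(\cdot,u)=B(\cdot,v)|_W\}.
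\]
As $u+v$ is isotropic, $B(u,v)$ is one of the $r$ possible values of $A(u,u)$. So $C_W$ is a coset of the subgroup $\{A\mid A(\cdot,u)=0\}$, which has index $rq^{\dim W-1}$. Fix a non-trivial additive character $\psi$ of $\F_q$. The characters that are trivial on this subgroup are the maps $A\mapsto\psi(A(z,u))$ with $z\in W$, and these live on $\langle z,u\rangle$. This proves (i).

For (ii), note that $\widehat F_W(\xi)=r^{-1}q^{1-\dim W}\,\E_{A\in C_W}\overline{\xi(A|_T)}$. If $u\in T$, then $A|_T$ is uniformly distributed on $C_T$, and (ii) follows. If $u\notin T$, then $A|_T$ is uniformly distributed on $\cF(T)$ and $F_T=0$, so both sides vanish.

In the second case, let $\phi\neq0$ be a linear form on $W$ with kernel $T$, and put $\phi^2(z,u)=\phi(z)\phi(u)$. The generators through the $(d-1)$-space $\{u+v\in\pi(W,A)\mid u\in T\}$ are $\pi(T,A|_T)$ and $\pi(W,A+t\phi^2)$, $t\in\F_q$. Hence
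\[
 \sum_{t\in\F_q}F_W(A+t\phi^2)=-F_T(A|_T).
\]
So if $\xi$ is trivial on $\F_q\phi^2$, then $q\widehat F_W(\xi)$ equals $-\widehat F_T(\xi)$ if $\xi$ lives on $T$, and $0$ if it does not. This gives (ii) for hyperplanes $T$ of $W$, and by iteration in general.

For (i), as $q$ is odd we can write $\xi(A)=\psi(\sum_{i=1}^k\alpha_iA(z_i,z_i))$ with independent $z_i\in W$ and all $\alpha_i\neq0$. Suppose that $k\geq3$. Then there is a $\phi$, not vanishing on all $z_i$, with $\sum\alpha_i\phi(z_i)^2=0$. So $\xi$ is trivial on $\F_q\phi^2$. For a suitable linear form $\phi'$, the character $\xi$ is not $1$ on the form $\phi(z)\phi'(u)+\phi'(z)\phi(u)$, which vanishes on $\ker\phi$. So $\xi$ does not live on $\ker\phi$, and $\widehat F_W(\xi)=0$.
\end{proof}

\begin{theorem}\label{th:bounded}
For every $q$ and $\varepsilon>0$ there is a $d_1(q,\varepsilon)$ such that the following holds if $d\geq d_1(q,\varepsilon)$. Let $f\in V_1$, or let $\cP$ be symplectic and $f\in V_d$. If $|f(\pi)|\leq1$ for all $\pi\in\Omega$, then $\E f^2\leq\varepsilon$.
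\end{theorem}
\begin{proof}
Suppose that $\E f^2>\varepsilon$. Define $\gamma>0$ by $\gamma^2=\varepsilon/(64q^7)$, and fix a positive integer $k$ with $q^k\gamma>1$.

We first arrange that $F_X$ has large variance. This variance is $\frac12\E_{A,A'}(F_X(A)-F_X(A'))^2$, and $A\neq A'$ with probability at least $\frac12$. By~\eqref{eq:omega} the relevant $\omega_{i,j}$ are at most $\frac12$ for $j\geq1$. So for distinct generators $\pi,\pi'$ and a random isometry $g$, the mean of $\frac12(f(g\pi)-f(g\pi'))^2$ is at least $\frac12\E f^2$. After replacing $f$ by a suitable $f\circ g$, we may therefore assume that the variance exceeds $\varepsilon/4$, that is,
\[
 \sum_{\zeta\neq1}|\widehat F_X(\zeta)|^2>\frac{\varepsilon}{4}.
\]

At most $q^{d+1}$ of these characters live on a $1$-space. By Lemma~\ref{lem:fourier}(ii) their coefficients have absolute value at most $q^{1-d}$, so they contribute at most $q^{3-d}$. This is below $\varepsilon/8$ for large $d$. By Lemma~\ref{lem:fourier}(i), all other contributing characters have the form
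\[
 \xi_s\colon A\mapsto\xi(s^*A),
\]
where $s\colon\F_q^2\to X$ is injective and $\xi$ is a character of $\cF(\F_q^2)$ that lives on no proper subspace. Put $c(\xi,s)=\widehat F_{\im s}(\xi_s)$. Then $|c(\xi,s)|\leq1$ and $\widehat F_X(\xi_s)=\lambda^{2-d}c(\xi,s)$. There are at most $q^3$ choices for $\xi$, so we can fix one with
\[
 q^{-2d}\sum_s|c(\xi,s)|^2\geq\frac{\varepsilon}{8q^7}=8\gamma^2.
\]
At least $4\gamma^2q^{2d}$ injective maps $s$ then satisfy $|c(\xi,s)|\geq2\gamma$. So for some $\nu\in\{\pm1,\pm\mathrm{i}\}$ there is a set $S$ of at least $\gamma^2q^{2d}$ injective maps $s$ with $\operatorname{Re}(\nu\,c(\xi,s))\geq\gamma$.

For large $d$, Theorem~\ref{th:dhj} gives a coset $S_0=s_0+\Hom(\F_q^2,K)\subseteq S$ with $\dim K=k$. All its elements are injective, so $K\cap\im s_0=0$. Put $W=K\oplus\im s_0$, and let $\rho\colon W\to\F_q^2$ be the map with kernel $K$ and $\rho s_0=\mathrm{id}$. Then $S_0$ is the set of all $q^{2k}$ right inverses of $\rho$. Expanding $F_W$ in characters gives
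\begin{equation}\label{eq:sum}
 \E_{A\in\cF(\F_q^2)}F_W(\rho^*A)\overline{\xi(A)}=\sum_{\zeta\,:\,\zeta\circ\rho^*=\xi}\widehat F_W(\zeta).
\end{equation}

We claim that the right-hand side equals $\sum_{s\in S_0}\widehat F_W(\xi_s)$. Clearly $\xi_s\circ\rho^*=\xi$ for $s\in S_0$. Conversely, let $\zeta$ give a non-zero term. It lives on a subspace $T$ of dimension at most $2$, and then $\xi$ lives on $\rho(T)$. So $\rho(T)=\F_q^2$ and $T=\im s$ for some $s\in S_0$. The forms $A$ and $\rho^*s^*A$ agree on $T$, so $\zeta(A)=\zeta(\rho^*s^*A)=\xi_s(A)$.

It remains to see that distinct $s,s'\in S_0$ give distinct characters. Their images $T,T'$ are distinct. Let $\tau\colon W\to T$ be a projection with $\tau(T')=T\cap T'$. For $A\in\cF(T)$, the value $\xi_{s'}(\tau^*A)$ depends only on $A|_{T\cap T'}$. The value $\xi_s(\tau^*A)=\xi(s^*A)$ does not, since $\xi$ lives on no proper subspace. This proves the claim.

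By Lemma~\ref{lem:fourier}(ii), the right-hand side of~\eqref{eq:sum} is thus $\lambda^{-k}\sum_{s\in S_0}c(\xi,s)$. Its absolute value is at least $q^{-k}q^{2k}\gamma>1$. The left-hand side has absolute value at most $1$, a contradiction.
\end{proof}

\section{Classification results}\label{sec:class}

Let $\cL$ be a degree one Cameron-Liebler set with parameter $x$, and fix $\pi\in\cL$. Put $D=n-d$, and let $\Sigma\cong\PG(D-1,q)$ be the projective space of $\V/\pi$. We give a point $p=Y/\pi$ of $\Sigma$ the \emph{weight}
\[
 w(p)=r-|\Omega_Y\setminus\cL|,
\]
and call $p$ \emph{full} if $w(p)=r$. The weight of a set is the sum of the weights of its points.

If $Y\subseteq\pi^\perp$, then $\Omega_Y=\{\pi\}$ and $p$ is full. Otherwise $Y$ is a hyperbolic line modulo its radical $\pi\cap Y^\perp$. Then $\Omega_Y$ consists of $\pi$ and $r$ neighbours of $\pi$, and $w(p)$ of these neighbours are in $\cL$. In particular $0\leq w(p)\leq r$. We prove two lemmata on these weights.

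\begin{lemma}\label{lem:weights}
Let $\ell$ be a line of $\Sigma$.
\begin{itemize}
 \item[(i)] $w(\Sigma)=r[D-1]+x-1$.
 \item[(ii)] If $p\in\ell$ is not full, then $w(\ell)\geq r+w(p)$.
 \item[(iii)] If $\ell$ has no full point, then $\cP$ is not a quadric and $w(\ell)\geq r+r/\sqrt q$.
\end{itemize}
\end{lemma}
\begin{proof}
Each neighbour of $\pi$ determines one point of $\Sigma$, and $\pi^\perp/\pi$ has $[n-2d]$ points. By Lemma~\ref{lem:nb}, $w(\Sigma)=r[n-2d]+q^e[d-1]+x-1$. Now (i) follows from~\eqref{eq:r}.

Statement (ii) is clear if $\ell$ has a full point, so assume that $\ell=Y/\pi$ has none. Then $Y\cap\pi^\perp=\pi$, so the radical of $Y$ is the $(d-2)$-space $\pi\cap Y^\perp$. Hence $\cP_Y$ is one of the quadrangles $\cQ^+(3,q)$, $\cH(3,q)$, $\cW(3,q)$, with $r+1$ lines on a point. The points of $\ell$ correspond to its point-pencils that contain $\pi$. By Lemma~\ref{lem:res}, $\cL\cap\Omega_Y$ is a degree one Cameron-Liebler set of $\cP_Y$, say with parameter $x'$. By Lemma~\ref{lem:nb}, $w(\ell)=r+x'-1$.

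The point-pencil that corresponds to $p$ contains a line outside $\cL$. This line has exactly $x'$ neighbours in $\cL\cap\Omega_Y$, of which $w(p)+1$ are in the pencil. So $w(p)\leq x'-1$, which is (ii).

As $w(\ell)>0$, some $p\in\ell$ has $1\leq w(p)<r$. So $r>1$, and $w(\ell)\geq r+1$ by (ii). This proves (iii) for quadrics and Hermitian spaces. For symplectic spaces it follows from Lemma~\ref{lem:w3}.
\end{proof}

For quadrics the full points thus meet all lines. For the other spaces we need the following estimate.

\begin{lemma}\label{lem:plane}
Suppose that $\Sigma$ has lines without full points, and let $\ell_0$ be such a line of minimal weight. Let $\sigma$ be a plane through $\ell_0$, and write $w(\sigma\setminus\ell_0)=rq+\delta$. Then $\delta\geq q-1$ if $\cP$ is Hermitian, and $\delta\geq q(\sqrt q-1)$ if $\cP$ is symplectic.
\end{lemma}
\begin{proof}
Put $u=\sqrt q$ and $t=r/u$, and write $w(\ell_0)=r+\epsilon$, so that $\epsilon\geq t$. We call the lines $\ell\neq\ell_0$ of $\sigma$ \emph{affine}, and put $\eta(\ell)=w(\ell\setminus\ell_0)-r$. By Lemma~\ref{lem:weights}(ii), $\eta(\ell)\geq0$. The values of $\eta$ on the $q$ affine lines through a point $p\in\ell_0$ sum to $\delta$. Hence $\eta(\ell)\leq\delta$, and $\sum_\ell\eta(\ell)=(q+1)\delta$.

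By the choice of $\ell_0$, an affine line through $p\in\ell_0$ without full points has $\eta(\ell)\geq\epsilon-w(p)$. The numbers $\epsilon-w(p)$ are non-negative integers by Lemma~\ref{lem:weights}(ii), and
\begin{equation}\label{eq:def}
 \sum_{p\in\ell_0}(\epsilon-w(p))=q\epsilon-r\geq t(q-u)>0.
\end{equation}
Let $k$ be the number of full points in $\sigma$.

First let $k=0$. Then $\delta\geq q(\epsilon-m)$, where $m$ is the least weight of a point of $\ell_0$. By~\eqref{eq:def} we have $\epsilon-m\geq1$, which settles the Hermitian case. In the symplectic case $\epsilon-m\geq u-1$ if $m\leq1$. If $m\geq2$, then $q+\epsilon\geq(q+1)m$ gives $\epsilon-m\geq q$.

Now let $k\geq1$. We prove that $\delta\geq(q-1)t$, which suffices in both cases. The values of $\eta$ on the $q+1$ lines through a full point sum to $\delta+(q-1)r$. In particular $\delta>0$, and we write this sum as $\rho\delta$. If $j(\ell)$ is the number of full points on $\ell$, then
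\[
 \sum_\ell j(\ell)\eta(\ell)=k\rho\delta\qquad\text{and}\qquad\sum_\ell j(\ell)^2\eta(\ell)\leq k\rho\delta+k(k-1)\delta.
\]
By the Cauchy-Schwarz inequality, the lines with $j(\ell)\geq1$ contribute at least $\delta k\rho^2/(\rho+k-1)$ to $\sum_\ell\eta(\ell)$. Each point of $\ell_0$ lies on at least $q-k$ affine lines with $j(\ell)=0$. Using~\eqref{eq:def} we find
\[
 q+1\geq\max(q-k,0)\,\frac{t(q-u)}{\delta}+\frac{k\rho^2}{\rho+k-1}.
\]
Suppose that $\delta<(q-1)t$. Then $\rho>u+1$, and the last term is strictly increasing in $\rho$, so
\[
 q+1>h(k):=\max(q-k,0)\,\frac{q-u}{q-1}+\frac{k(u+1)^2}{u+k}.
\]
However, $h(1)=q+1$ and $h(q)=q+u$, and $h$ is concave on $[1,q]$ and increasing on $[q,\infty)$. So $h(k)\geq q+1$, a contradiction.
\end{proof}

We can now prove the first classification theorem. Recall $\beta(\cP)$ from~\eqref{eq:beta}. In the symplectic case $\beta(\cP)=1+(\sqrt q-1)[d-1]$, and in all cases
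\[
 \tfrac12q^{d+e-5/2}<\beta(\cP)\leq q^{d+e-5/2}=rq^{D-5/2}.
\]

\begin{theorem}\label{th:small}
Let $\cP$ be a finite classical polar space of rank $d\geq2$, and let $\cL$ be a degree one Cameron-Liebler set of $\cP$ with parameter $x<\beta(\cP)+1$. Then $\cL$ is a disjoint union of point-pencils and generator sets of embedded polar spaces of rank $d$ with parameter $e-1$.
\end{theorem}
\begin{proof}
Removing a hyperplane set contained in $\cL$ leaves a degree one Cameron-Liebler set with smaller parameter. By induction on $|\cL|$, it suffices to find a hyperplane set in $\cL$ when $\cL\neq\emptyset$. Fix $\pi\in\cL$. By Lemma~\ref{lem:local} it suffices to find a hyperplane of $\Sigma$ all of whose points are full. Assume that there is none.

Suppose first that every line of $\Sigma$ has a full point. Then $D\geq3$, since for $D=2$ a point is a hyperplane. By Theorem~\ref{th:beu} there are at least $[D-1]+q^{D-5/2}$ full points. Lemma~\ref{lem:weights}(i) gives $x-1\geq rq^{D-5/2}\geq\beta(\cP)$, a contradiction.

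So there is a line $\ell_0$ as in Lemma~\ref{lem:plane}, and $\cP$ is Hermitian or symplectic. The $[D-2]$ planes $\sigma$ through $\ell_0$ partition $\Sigma\setminus\ell_0$, and $r+rq[D-2]=r[D-1]$. By Lemma~\ref{lem:weights}(i),
\[
 x-1=\bigl(w(\ell_0)-r\bigr)+\sum_{\sigma}\bigl(w(\sigma\setminus\ell_0)-rq\bigr).
\]
We apply Lemmata~\ref{lem:weights}(iii) and~\ref{lem:plane}. In the Hermitian case $x-1\geq1+(q-1)[D-2]=q^{D-2}=\beta(\cP)$. In the symplectic case $x-1\geq\sqrt q+q(\sqrt q-1)[d-2]=\beta(\cP)$. Both contradict the assumption on $x$.
\end{proof}

\begin{remark}
We always have $\beta(\cP)>q^{e-1}$, so Theorem~\ref{th:small} contains~\cite[Theorem 6.7]{drss} and its extension in~\cite{dd}. By Example~\ref{ex:baer}, the theorem fails for $x=\beta(\cP)+1$ in $\cH(3,q)$, $\cQ(4,q)$, $\cW(3,q)$, $\cQ^+(5,q)$ and $\cH(5,q)$, for every square $q$.
\end{remark}

For rank at least 5 we can drop the assumption that the set has degree one. By Theorem~\ref{th:char}, for type II it is enough to consider one class of generators.

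\begin{theorem}\label{th:other}
Let $d\geq5$, and let $\cL$ be a Cameron-Liebler set with parameter $x$.
\begin{itemize}
 \item[(i)] If $\cL$ is a Cameron-Liebler set of a class $\cG$ of $\cQ^+(2d-1,q)$, $d$ even, and $x<q^{d-5/2}+1$, then $\cL$ is a disjoint union of point-pencils restricted to $\cG$.
 \item[(ii)] If $\cP$ has type III and $x<q^{d-3/2}+1$, then $\cL$ is a disjoint union of point-pencils and hyperbolic classes.
 \item[(iii)] If $\cP$ has type IV and $x<\frac17q^{d-3/2}+1$, then $\cL$ is a disjoint union of point-pencils.
\end{itemize}
\end{theorem}
\begin{proof}
Statement (i) follows from Lemma~\ref{lem:II} and Theorem~\ref{th:small}. Statement (ii) follows from Lemma~\ref{lem:III} and statement (i) in rank $d+1$.

For (iii), write $\chi=a+b$ with $a\in U_1$ and $b\in V_d$, so that $x(a)=x$. By Theorem~\ref{th:small} it suffices to prove that $b=0$. Suppose that $b(\pi)\neq0$. Then $a(\pi)=\frac12$ by Lemma~\ref{lem:IV}. As $\pi$ has $q[d]$ neighbours, Lemma~\ref{lem:nb} can be written as
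\begin{equation}\label{eq:half}
 x-1=\sum_{\pi'\sim\pi}\Bigl(a(\pi')-\frac1{2q}\Bigr).
\end{equation}
For a $(d-2)$-space $Z\subset\pi$, the generators through $Z$ are the lines of the quadrangle $\cP_{Z^\perp}\cong\cW(3,q)$. On it $b$ sums to zero over every point-pencil, and hence over all lines. So the restrictions of $a$ and $\chi$ have the same parameter $x_Z$. By Lemma~\ref{lem:IV}, $b$ takes values in $\{0,\pm\frac12\}$ and is positive only on elements of $\cL$. Lemma~\ref{lem:signed} thus gives $x_Z-1\geq\sqrt q/7$.

By Lemma~\ref{lem:res}, the identity~\eqref{eq:half} also holds in the quadrangle, with $x_Z$ in place of $x$. There are $[d][d-1]/(q+1)$ choices for $Z$, and each neighbour of $\pi$ contains $[d-1]$ of them. Hence
\[
 x-1=\frac{1}{[d-1]}\sum_Z(x_Z-1)\geq\frac{[d]}{q+1}\cdot\frac{\sqrt q}{7}\geq\frac17q^{d-3/2},
\]
a contradiction.
\end{proof}

Statements (i) and (ii) fail for $d=4$ and $d=3$, respectively, already for $x=1$; see~\cite[Examples 4.6 and 4.7]{drss}. We now come to the main theorem, which has no condition on the parameter.

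\begin{theorem}\label{th:large}
For every prime power $q$ there is a $d_0(q)$ with the following property. Let $\cL$ be a Cameron-Liebler set of a finite classical polar space $\cP$ over $\F_q$ of rank $d\geq d_0(q)$. Then $\cL$ or its complement is a disjoint union of
\begin{itemize}
 \item point-pencils and embedded polar spaces, if $\cL$ has degree one, and in particular if $\cP$ has type I;
 \item point-pencils restricted to a class, equally many for both classes, if $\cP$ has type II;
 \item point-pencils and hyperbolic classes, if $\cP$ has type III;
 \item point-pencils, if $\cP$ has type IV.
\end{itemize}
Conversely, all these unions and their complements are Cameron-Liebler sets.
\end{theorem}
\begin{proof}
The converse follows from Theorem~\ref{th:char}. Put $\varepsilon=q^{-3/2}/60$ and $d_0(q)=\max(5,d_1(q,\varepsilon))$. Passing to the complement if necessary, we may assume that $\mu=x/(q^{d+e-1}+1)$ is at most $\frac12$. By Theorems~\ref{th:small} and~\ref{th:other} it suffices to prove that $x<\frac17q^{d+e-5/2}$.

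For types II and III, Lemmata~\ref{lem:II} and~\ref{lem:III} give a degree one set with the same parameter, in a hyperbolic quadric of rank at least $d$ with the same value of $d+e$. So we may assume that $\cL$ has degree one or that $\cP$ has type IV. Write $\chi=a+b$ with $a\in U_1$ and $b\in V_d$, where $b=0$ in the first case. In both cases $0\leq a\leq1$ and $|b|\leq\frac12$, by Lemma~\ref{lem:IV} for type IV. Theorem~\ref{th:bounded} applies to $a-\mu\in V_1$, and to $b$ if it is non-zero. So
\[
 \frac\mu2\leq\mu(1-\mu)=\E(a-\mu)^2+\E b^2\leq2\varepsilon.
\]
Therefore $x\leq4\varepsilon(q^{d+e-1}+1)\leq8\varepsilon q^{d+e-1}<\frac17q^{d+e-5/2}$.
\end{proof}

\begin{remark}
The number $d_0(q)$ comes from Theorem~\ref{th:dhj} and is very large. Some condition on the rank is necessary, by the non-trivial examples in~\cite{ddr}. We have not been able to decide whether $d_0$ can be chosen independently of $q$, and we do not claim that Theorem~\ref{th:small} is sharp outside the cases of Example~\ref{ex:baer}.
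\end{remark}

\subsection*{Summary}

Table~\ref{tab} lists the results of this section. The first six rows concern degree one sets and hold for all $d\geq2$. The last three concern all Cameron-Liebler sets and hold for $d\geq5$. If $d\geq d_0(q)$, every such set or its complement satisfies the condition in its row.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|c|}\hline
Polar space & $x-1$ less than & disjoint union of & Theorem\\ \hline\hline
$\cQ^+(2d-1,q)$ & $q^{d-5/2}$ & point-pencils & \ref{th:small}\\ \hline
$\cQ(2d,q)$ & $q^{d-3/2}$ & point-pencils, $\cQ^+(2d-1,q)$ & \ref{th:small}\\ \hline
$\cQ^-(2d+1,q)$ & $q^{d-1/2}$ & point-pencils, $\cQ(2d,q)$ & \ref{th:small}\\ \hline
$\cH(2d-1,q)$ & $q^{d-2}$ & point-pencils & \ref{th:small}\\ \hline
$\cH(2d,q)$ & $q^{d-1}$ & point-pencils, $\cH(2d-1,q)$ & \ref{th:small}\\ \hline
$\cW(2d-1,q)$, $q$ odd & $(q^{d-1}+\sqrt q)/(\sqrt q+1)$ & point-pencils & \ref{th:small}\\ \hline\hline
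class of $\cQ^+(2d-1,q)$, $d$ even & $q^{d-5/2}$ & restricted point-pencils & \ref{th:other}\\ \hline
$\cQ(2d,q)$, $d$ odd & $q^{d-3/2}$ & point-pencils, hyperbolic classes & \ref{th:other}\\ \hline
$\cW(2d-1,q)$, $q$ and $d$ odd & $\frac17q^{d-3/2}$ & point-pencils & \ref{th:other}\\ \hline
\end{tabular}
\caption{The classification results. For $q$ even, $\cW(2d-1,q)$ is covered by $\cQ(2d,q)$.}\label{tab}
\end{table}

\end{document}
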